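\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\col}{\mathrm{col}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\proofend}{\hfill~$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quotethm}{Theorem}
\renewcommand{\thequotethm}{\Alph{quotethm}}

\title{Proper forcing and the Chang model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the Embedding and Anti-Coding Theorems of Neeman and Zapletal from $L(\R)$ to the Chang model $L(\ON^\omega)$. Proper forcing below a Woodin limit of Woodin cardinals does not change the theory of this model, even with {\em countable sequences of ordinals} as parameters, and it adds no ground model set of ordinals to it. A universally Baire predicate may be added. Given a proper class of such cardinals, one may instead add the club filters on the sets $[\lambda]^\omega$.
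\end{abstract}

\section{Introduction}

The Chang model $\C=L(\ON^\omega)$ is the least inner model of ZF containing all countable sequences of ordinals \cite{Chang}. Woodin showed that, given a proper class of Woodin limits of Woodin cardinals, forcing cannot change its theory \cite[Chapter 3]{Larson}. His proof goes through embeddings that move ordinals, and the result fails once ordinal parameters are allowed. For the smaller model $L(\R)$, Neeman and Zapletal \cite{NZ} proved that under large cardinals {\em proper} forcing preserves the theory with ordinal parameters.

The Chang model is more sensitive to forcing than $L(\R)$. Prikry forcing at a measurable cardinal $\kappa$ is semiproper and leaves $L(\R)$ untouched, but it changes the truth value in $\C$ of ``$\kappa$ has countable cofinality.'' We show that proper forcing can do nothing of the kind.

Following \cite{FM}, a forcing is {\em reasonable} if it forces that $[\lambda]^\omega\cap V$ is stationary for every $\lambda$. Proper forcings are reasonable. A set $A\subseteq\R$ is {\em $<\!\delta$-universally Baire} if for every $P\in V_\delta$ there are trees $T,T'$ with $A=p[T]$ whose projections are complementary in $V^P$. We write $A_G$ for $p[T]^{V[G]}$, which does not depend on the choice of trees. Let $\C(A)$ be the least inner model of ZF containing $\ON^\omega$ and $A$.

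\begin{theorem}[Embedding Theorem]\label{embedding}
Let $\delta$ be a Woodin limit of Woodin cardinals and let $A\subseteq\R$ be $<\!\delta$-universally Baire. Let $P\in V_\delta$ be reasonable and let $G$ be $P$-generic over $V$. Then there is an elementary embedding
$$j_G\colon \C(A)^V\to \C(A_G)^{V[G]}$$
which is the identity on all ordinals and sends $A$ to $A_G$.
\end{theorem}

The embedding necessarily fixes every set of ordinals in its domain, and every element of $\ON^\omega$. In particular reasonable forcing in $V_\delta$ does not change $\mathrm{HOD}^\C$. Countable sequences cannot be replaced by $\omega_1$-sequences, since $L(\ON^{\omega_1})$ decides CH correctly and proper forcing can make CH true or false.

\begin{theorem}[Anti-Coding Theorem]\label{anticoding}
Under the same assumptions, let $S\in V$ be a set of ordinals. Then $S\in\C(A)^V\iff S\in\C(A_G)^{V[G]}$.
\end{theorem}

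Let $\mu_\lambda$ be the club filter on $[\lambda]^\omega$, and let $\C[\mu]$ be the model constructed from $\ON^\omega$ relative to the predicate $\{(\lambda,S)\mid S\in\mu_\lambda\}$.

\begin{theorem}\label{clubs}
Assume that there is a proper class of Woodin limits of Woodin cardinals. Then the Embedding and Anti-Coding Theorems hold for $\C[\mu]$, with its predicate, and all reasonable forcings.
\end{theorem}

Foreman and Magidor \cite{FM} showed that reasonable forcing adds no new classes to sufficiently absolute prewellorderings. The Embedding and Anti-Coding Theorems for $L(\R)$ are in \cite{NZ,NZ2}. Schindler \cite{Schindler} found their consistency strength for proper forcing. Woodin \cite[Theorem 10.63]{Woodin} extended the Embedding Theorem to $L(A,\R)$, and to {\em weakly proper} forcing, that is, forcing after which every countable set of ordinals is covered by a countable set of $V$. In all these models every element is definable from a real and ordinals, so it is enough to control prewellorderings of the reals. In $\C$ one must also find witnesses in $\ON^\omega$, and these are not coded by reals.

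For the Chang model itself, Woodin obtained determinacy and a sharp \cite{Woodin2}; we know these results through the accounts in \cite{GS,Mitchell}. Mitchell \cite{Mitchell} obtained a weaker sharp from a much smaller hypothesis. It yields agreement between Chang models with the {\em same} reals, for a restricted class of formulas with indiscernibles as parameters. M\"uller and Sargsyan \cite{MS} discuss generic absoluteness for larger Chang-type models. We have not found Theorems \ref{embedding}--\ref{clubs} in the literature.

Two limitations should be stated. First, our hypothesis is stronger than that of \cite{NZ}. It is the one used for the parameter-free absoluteness of $\C$, and we do not claim that it is optimal. Second, one would like Theorem \ref{embedding} for all weakly proper forcings, and we have not been able to prove this. For those forcings we obtain the Embedding Theorem for the models $L(\R,A,t)$, where $t\in\ON^\omega$ is arbitrary (Proposition \ref{weak}).

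As in \cite{NZ}, we realize the model under study inside a L\'evy collapse of an auxiliary model. An iterate of a countable model will not do, because it does not cover the countable sets of ordinals. We use hulls of a stationary tower ultrapower, and enlarge them by genericity iterations in the manner of \cite{Steel2}. The parameters are kept fixed by a minimization argument familiar from computations of HOD.

Large cardinals enter through a few black boxes, which are quoted where they are needed. Section \ref{sec.embedding} proves the Embedding Theorem and Section \ref{sec.anticoding} the Anti-Coding Theorem. Section \ref{sec.further} treats club filters and weakly proper forcing. Three standard facts are verified in the Appendix.

\section{The Embedding Theorem}\label{sec.embedding}

Fix $\delta$ and $A$ as in Theorem \ref{embedding}. Reals are elements of $\omega^\omega$. A poset is {\em small} if it belongs to $V_\delta$, and ``universally Baire'' means $<\!\delta$-universally Baire.

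It is convenient to use an infinitary language whose variables range over $\ON^\omega$. Its atomic formulas are ``$u(n)=\xi$'', for $n<\omega$ and $\xi\in\ON$, and ``$u\in\dot A$''. It is closed under negation, quantifiers $\exists u\in\lambda^\omega$, and disjunctions $\bigvee_{\xi<\eta}\Phi_\xi$ with finitely many free variables in all. By a {\em formula} we mean an expression of this language {\em which belongs to $L$}. We interpret $\dot A$ as $A$ in $V$ and as $A_G$ in $V[G]$. Truth depends only on $\ON^\omega$ and the interpretation of $\dot A$, and it can be computed inside $\C(A)$.

Every element of $\C(A)$ is definable there from $A$ and some $t\in\ON^\omega$. First order statements about the levels of $\C(A)$ translate into formulas, in a way that does not depend on the universe (Appendix \ref{app.ramify}). By reflection, it therefore suffices to prove that for all formulas $\Phi$ and all $t\in\ON^\omega\cap V$,
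\begin{equation}\label{goal}
V\models\Phi(t)\iff V[G]\models\Phi(t).
\end{equation}
Given this, $j_G$ sends the object defined from $A$ and $t$ to the object with the same definition from $A_G$ and $t$.

For $e\in\ON^\omega$ and $x=(x_1,\dots,x_n)\in\R^n$, write $e\circ x$ for $(e\circ x_1,\dots,e\circ x_n)$. For a formula $\Phi$ with free variables among $u_1,\dots,u_n$ put
$$B(\Phi,e)=\{x\in\R^n\mid\Phi(e\circ x)\}.$$
If $\Phi$ is $\exists u\in\lambda^\omega\,\Psi$, a {\em witness for $x$ in $b$} is a $u\in(\lambda\cap b)^\omega$ such that $\Psi(e\circ x,u)$. If $\Phi$ is $\bigvee_\xi\Phi_\xi$, it is a $\xi\in b$ such that $\Phi_\xi(e\circ x)$.

Let $X\prec V_\theta$ be countable with $P\in X$. A filter $g\subseteq P\cap X$ is {\em $X$-generic} if it meets every dense set in $X$. It then gives a value $\dot x[g]$ to each name $\dot x\in X$ for an element of $\R^n$. Let $R_X$ be the set of all these values, as $\dot x$ and $g$ vary. This is an analytic set.

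\begin{lemma}\label{main}
Let $\theta<\delta$ be inaccessible, let $P\in V_\theta$ be any poset, let $\Phi$ be a formula, and let $e\in\ON^\omega$. There are a $P$-name $\dot B$ and a club of countable $X\prec V_\theta$ containing $P$ and $\dot B$, each with the following properties.
\begin{itemize}
\item[(a)] For all names $\dot x\in X$ and all $X$-generic $g$, we have $\dot x[g]\in B(\Phi,e)$ iff some $p\in g$ forces $\dot x\in\dot B$.
\item[(b)] If $\Phi$ is existential or a disjunction, there is a single countable $b\subseteq\ON$ such that every $x\in R_X\cap B(\Phi,e)$ has a witness in $b$.
\item[(c)] For every formula $\Psi$, name $\dot x\in X$, and $X$-generic $g$, there is $p\in g$ such that $\Psi(e\circ\dot x[g'])$ has the same truth value for all $X$-generic $g'$ containing $p$.
\end{itemize}
\end{lemma}

Clause (a), for all small $P$, says that $B(\Phi,e)$ is universally Baire (Appendix \ref{app.uB}). Every set of reals in $\C(A)$ is a continuous preimage of some $B(\Phi,e)$, so we get the following. It gives another proof of determinacy in the Chang model, and we claim no priority for it.

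\begin{corollary}\label{uB}
Every set of reals in $\C(A)$ is universally Baire.
\end{corollary}

We first derive the Embedding Theorem from the Lemma. We use the following consequence of work of Martin, Steel and Woodin; see \cite{Steel} or \cite[Chapter 3]{Larson}.

\begin{quotethm}\label{absolute}
Let $\delta$ be a limit of Woodin cardinals, let $B_1,\dots,B_m$ be $<\!\delta$-universally Baire, and let $G$ be generic for a poset in $V_\delta$. Then
$$(\HC,\in,B_1,\dots,B_m)\prec(\HC^{V[G]},\in,(B_1)_G,\dots,(B_m)_G).$$
\end{quotethm}

Now let $P$ be reasonable and $G$ generic. Fix an inaccessible $\theta<\delta$ with $P\in V_\theta$. Reasonableness gives two facts. Every countable set of ordinals in $V[G]$ is covered by a countable set in $V$. Also, every club of $V$ in $[V_\theta]^\omega$ has an element $X\in V$ such that $G\cap X$ is $X$-generic, since in $V[G]$ this last property holds on a club. For such $X$ and $\dot x\in X$ we have $\dot x[G]=\dot x[G\cap X]\in(R_X)_G$.

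\begin{claim}\label{transfer}
For every formula $\Phi$ and every $e\in\ON^\omega\cap V$, we have $B(\Phi,e)^{V[G]}=B(\Phi,e)_G$.
\end{claim}

\proof
We use induction on $\Phi$, for all $e$ at once. Atomic formulas and negations are immediate from Theorem \ref{absolute}. Suppose that $\Phi$ is $\exists u\in\lambda^\omega\,\Psi$ or $\bigvee_\xi\Phi_\xi$, and let $B=B(\Phi,e)$. For countable $b\subseteq\ON$ in $V$, let $B_b$ be the set of $x$ which have a witness in $b$. Then
\begin{equation}\label{bounded}
(B_b)^{V[G]}=(B_b)_G.
\end{equation}
Indeed, in the existential case let $e'\in V$ enumerate $b\cup\ran(e)$. Then $B_b$ is obtained from $B(\Psi,e')$ by a real quantifier, with a parameter in $\R^V$. So (\ref{bounded}) follows from the induction hypothesis and Theorem \ref{absolute}. In the other case $B_b$ is a countable union of sets $B(\Phi_\xi,e)$, and the operation $D\mapsto D_G$ commutes with countable unions.

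By covering, (\ref{bounded}), and the inclusions $B_b\subseteq B$,
$$B^{V[G]}=\bigcup_{b\in V}(B_b)_G\subseteq B_G.$$
Conversely, let $x=\dot x[G]\in B_G$, with $\dot x\in V_\theta$. Choose $X\in V$ in the club of Lemma \ref{main} so that $\dot x\in X$ and $G\cap X$ is $X$-generic. Then $x\in(R_X)_G$. By (b) there is $b\in V$ with $R_X\cap B\subseteq B_b$. By Theorem \ref{absolute} this inclusion persists to $V[G]$. Hence $x\in(B_b)_G\subseteq B^{V[G]}$.
\proofend(Claim \ref{transfer})

\vspace{0.1in}
Taking $e=t$ and $x$ the identity function gives (\ref{goal}). So the Embedding Theorem is reduced to Lemma \ref{main}. Its proof uses two further black boxes. The first is due to Woodin \cite[Section 2.7]{Larson}.

\begin{quotethm}[The stationary tower]\label{tower}
Let $\delta$ be Woodin, let $H$ be generic for the countable stationary tower $\mathbb Q_{<\delta}$, and let $U=V[H]$. In $U$ there is an elementary $j\colon V\to M$, with $M$ transitive, such that:
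\begin{itemize}
\item $M$ is closed under countable sequences in $U$, and $j(\omega_1)=\delta=\omega_1^U$;
\item every element of $M$ has the form $j(f)(j''V_\gamma)$, where $\gamma<\delta$ and $f\in V$ is a function on the countable subsets of $V_\gamma$.
\end{itemize}
\end{quotethm}

The second combines Neeman's genericity iteration with the Martin--Steel theorem on realizable branches \cite{MaSt}; see \cite[Sections 2 and 7]{Neeman} and \cite{Steel2}. It has no iterability hypothesis.

\begin{quotethm}[Genericity iteration]\label{iteration}
Let $\nu$ be inaccessible and let $\pi\colon N\to V_\nu$ be elementary, with $N$ countable and transitive. Let $\bar\gamma<\bar\rho$, where $\bar\rho$ is Woodin in $N$, and let $y$ be a real. Then there are a countable transitive $N'$ and elementary maps $i\colon N\to N'$ and $\sigma\colon N'\to V_\nu$ such that:
\begin{itemize}
\item $\sigma\circ i=\pi$;
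\item $i(\bar\gamma)=\bar\gamma$, and $i$ is the identity on $V_{\bar\gamma}^N=V_{\bar\gamma}^{N'}$;
\item $y\in N'[h]$ for some $h\subseteq\col(\omega,i(\bar\rho))$ generic over $N'$.
\end{itemize}
\end{quotethm}

Fix $U$ and $j\colon V\to M$ as in Theorem \ref{tower}. By elementarity it is enough to prove the statement of Lemma \ref{main} in $M$, for $j(\theta)$, $j(P)$, $j(\Phi)$ and $j(e)$, with $\dot A$ interpreted as $j(A)$. We work in $U$.

Every element of $M$ belongs to $j(z)$ for some $z\in V$ with $|z|<\delta$, namely the range of the function representing it. In particular $j(V_\delta)=\bigcup_{\gamma<\delta}j(V_\gamma)$. The reals of $U$ are represented by functions in $V_\delta$, so $U$ satisfies CH.

For $S\subseteq j(V_\delta)$ let
$$\Hull(S)=\{j(f)(a)\mid f\in V,\ a\in S^{<\omega}\}.$$
This is an elementary substructure of $M$ containing $j''V$, as one sees by using Skolem functions in $V$. We call such a class a {\em hull}. Every countable subset of $M$ is contained in $\Hull(S)$ for some countable $S$. For a hull $Y$ let $Y\vee S$ be the least hull containing $Y\cup S$. If $\gamma<\delta$ is a limit ordinal and $S\subseteq j(V_\gamma)$, then
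\begin{equation}\label{join}
(Y\vee S)\cap j(V_\gamma)=\{F(a)\mid a\in S^{<\omega},\ F\in Y,\ F\colon j(V_\gamma)\to j(V_\gamma)\}.
\end{equation}
The functions $F$ here belong to $Y\cap j(V_{\gamma+1})$.

Call a hull $Y$ {\em thin} if $Y\cap j(V_\gamma)$ is countable for every $\gamma<\delta$. The hull $j''V$ is thin. The union of a countable chain of thin hulls is thin. By (\ref{join}), if $Y$ is thin and $S$ is countable then $Y\vee S$ is thin.

For thin $Y$ let $k_Y\colon W_Y\to M$ invert the transitive collapse of $Y$. Then $W_Y$ is an inner model of $U$. The set $Y\cap j(\delta)$ is uncountable and has countable proper initial segments, so $k_Y(\delta)=j(\delta)$. Thus $\delta$ is inaccessible in $W_Y$, and $V_\gamma^{W_Y}$ is countable for all $\gamma<\delta$.

\begin{claim}\label{cover}
If $Y$ is thin, every countable set of ordinals $a$ is covered by a set $b\in W_Y$ of size less than $\delta$ in $W_Y$.
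\end{claim}

\proof
The set $k_Y''a$ belongs to $M$ and is countable there. So it belongs to $j(z)$ for some $z\in V$ with $|z|<\delta$, and we may assume that $z$ consists of countable sets of ordinals. Then $k_Y''a\subseteq j(\bigcup z)\in Y$. Take $b=k_Y^{-1}(j(\bigcup z))$.
\proofend(Claim \ref{cover})

\vspace{0.1in}
The next claim protects the parameters. It is important that it covers {\em all} thin extensions, since we shall pass to one which is not countably generated over $Y_0$.

\begin{claim}\label{stable}
For each $s\in\ON^\omega$ there are a thin $Y_0$ and $s^*\in Y_0$ such that for every thin $Y\supseteq Y_0$ we have $s\in W_Y$ and $k_Y(s)=s^*$.
\end{claim}

\proof
The ordinal $k_Y(\alpha)$ is the $\alpha$-th ordinal of $Y$. So $Y\subseteq Y'$ implies $k_{Y'}(\alpha)\leq k_Y(\alpha)$. Let $Z_0=j''V$. Given $Z_n$, choose a thin $Z_{n+1}\supseteq Z_n$ for which $k_{Z_{n+1}}(s(n))$ is least possible, and call this value $s^*(n)$. Then $k_Y(s(n))=s^*(n)$ for every thin $Y\supseteq Z_{n+1}$.

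The sequence $s^*$ belongs to $M$. Let $Y_0$ be a thin hull containing $\bigcup_nZ_n$ and $s^*$. For thin $Y\supseteq Y_0$, the $n$-th entry of $k_Y^{-1}(s^*)$ is $k_Y^{-1}(s^*(n))=s(n)$.
\proofend(Claim \ref{stable})

\vspace{0.1in}
Call a thin hull $Y$ {\em full} if every element of $\ON^\omega$ belongs to $W_Y[h]$ for some $h\in U$ which is generic over $W_Y$ for a small poset of $W_Y$.

\begin{claim}\label{full}
For every thin $Y$ there is a full $Y^*\supseteq Y$ with $Y^*\cap j(V_\theta)=Y\cap j(V_\theta)$.
\end{claim}

\proof
Let $\langle y_\xi\mid\xi<\omega_1\rangle$ enumerate the reals. We build continuous increasing sequences of thin hulls $Y^\xi$ and limit ordinals $\gamma_\xi<\delta$, starting with $Y^0=Y$ and $\gamma_0=\theta$, so that
\begin{equation}\label{endext}
Y^{\xi+1}\cap j(V_{\gamma_\xi})=Y^\xi\cap j(V_{\gamma_\xi}).
\end{equation}
Given $Y^\xi$ and $\gamma_\xi$, choose $\gamma_\xi<\rho<\nu<\delta$ with $\rho$ Woodin and $\nu$ inaccessible in $V$. The set $Y^\xi\cap j(V_\nu)$ is a countable elementary substructure of $j(V_\nu)$, and it belongs to $M$. Let $\pi\colon N\to j(V_\nu)$ invert its collapse. Apply Theorem \ref{iteration} in $M$ to $\pi$ and $y_\xi$, with $\pi(\bar\gamma)=j(\gamma_\xi)$ and $\pi(\bar\rho)=j(\rho)$. This gives $i$, $N'$, $\sigma$ and $h$. Put
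$$\gamma_{\xi+1}=\rho+\omega,\qquad S=\ran(\sigma)\cap j(V_{\rho+\omega}),\qquad Y^{\xi+1}=Y^\xi\vee S.$$
Every function in $Y^\xi$ from $j(V_{\rho+\omega})$ to itself belongs to $\ran(\pi)\subseteq\ran(\sigma)$. By (\ref{join}) it follows that $Y^{\xi+1}\cap j(V_{\rho+\omega})=S$. Also
$$S\cap j(V_{\gamma_\xi})=\sigma''V^{N'}_{\bar\gamma}=\pi''V^N_{\bar\gamma}=Y^\xi\cap j(V_{\gamma_\xi}),$$
which is (\ref{endext}).

Let $Y^*=\bigcup_{\xi<\omega_1}Y^\xi$. By (\ref{endext}), $Y^*\cap j(V_{\gamma_\xi})=Y^\xi\cap j(V_{\gamma_\xi})$ for every $\xi$. The $\gamma_\xi$ are cofinal in $\delta=\omega_1$, so $Y^*$ is thin. Let $W=W_{Y^*}$. In the notation of step $\xi$, the models $W$ and $N'$ agree up to rank $i(\bar\rho)+\omega$, since there both are the collapse of $S$. So $h$ is generic over $W$ and $y_\xi\in W[h]$. Thus every real lies in a small generic extension of $W$.

Finally let $t\in\ON^\omega$. By Claim \ref{cover} there are $\beta<\delta$ and $f\in W$ with domain $\beta$ such that $t=f\circ t'$ for some $t'\in\beta^\omega$. Since $\beta$ is countable, $t'$ is coded by a real $y$. Then $t$ belongs to any small generic extension of $W$ containing $y$.
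\proofend(Claim \ref{full})

\vspace{0.1in}
Let $Y$ be full, let $W=W_Y$ and $k=k_Y$, and let $g\in U$ be generic over $W$ for a small poset. By Appendix \ref{app.solovay}, in a generic extension of $U$ there is $c\subseteq\col(\omega,<\!\delta)$, generic over $W[g]$, such that
\begin{equation}\label{same}
\ON^\omega\cap W[g][c]=\ON^\omega\cap U=\ON^\omega\cap M.
\end{equation}
In $W[g][c]$ we interpret $\dot A$ as the union of the canonical extensions of $k^{-1}(j(A))$ to the small intermediate models.

This interpretation is exactly $j(A)$. To see this, let $x$ be a real in a small extension of $W$, and let $T,T'\in W$ be trees for $k^{-1}(j(A))$ and its complement which are complementing in that extension. If $x\in p[T]$ then $x\in p[k(T)]=j(A)$. If $x\in p[T']$ then $x\in p[k(T')]$, which is the complement of $j(A)$.

So $M$ and $W[g][c]$ agree on all formulas. By the homogeneity of the collapse, for every formula $\Psi$ and every tuple $t\in W[g]$ of sequences,
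\begin{equation}\label{truth}
M\models\Psi(t)\iff W[g]\models\mbox{``}\col(\omega,<\!\delta)\mbox{ forces }\Psi(t).\mbox{''}
\end{equation}

We can now prove the Lemma in $M$. Let $s\in\ON^\omega$ consist of the position of $j(\Phi)$ in the canonical wellordering of $L$, followed by $j(e)$. Take $Y_0$ and $s^*$ from Claim \ref{stable}. Then $s^*$ codes in the same way a formula $\Phi^*$ and a sequence $e^*$. In $M$, let $\dot B\in j(V_\theta)$ be the canonical $j(P)$-name for
$$\{x\mid\col(\omega,<\!j(\delta))\mbox{ forces }\Phi^*(e^*\circ x)\}.$$
It is definable from elements of $Y_0$, so $\dot B\in Y_0$.

Consider the countable $X\subseteq j(V_\theta)$ such that $(Y_0\vee X)\cap j(V_\theta)=X$. By (\ref{join}) these are the sets closed under a certain countable family of functions in $M$. That family belongs to $M$, so these $X$ form a club of $M$. Each of them is elementary in $j(V_\theta)$ and contains $j(P)$ and $\dot B$.

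Fix such an $X$. By Claim \ref{full} there is a full $Y\supseteq Y_0$ with $Y\cap j(V_\theta)=X$. Let $W=W_Y$, $k=k_Y$ and $\bar P=k^{-1}(j(P))$. The collapse of $X$ is a rank initial segment of $W$, so the $X$-generic filters correspond exactly to the filters on $\bar P$ which are generic over $W$. We identify the two. By Claim \ref{stable}, $j(e)\in W$, $k(j(e))=e^*$ and $k(j(\Phi))=\Phi^*$. Therefore $k^{-1}(\dot B)$ is the $\bar P$-name of $W$ for
$$\{x\mid\col(\omega,<\!\delta)\mbox{ forces }j(\Phi)(j(e)\circ x)\}.$$
Clause (a) now follows from (\ref{truth}).

For (c), note that every formula $\Psi$ belongs to $L\subseteq W$. Take $p\in g$ which decides over $W$ whether the collapse forces $\Psi(j(e)\circ\dot x)$, and apply (\ref{truth}).

For (b), work in $W$. For each nice $\bar P$-name $\dot x$ choose a $\bar P\times\col(\omega,<\!\delta)$-name which is forced to be a witness for $\dot x$ if there is one. There are fewer than $\delta$ names $\dot x$, and the product has the $\delta$-chain condition. So some $b\in W$ of size less than $\delta$ is forced to contain all ordinals occurring in these witnesses. The set $b$ is countable in $U$, hence it belongs to $M$ and is countable there. Suppose that $x=\dot x[g]\in B(j(\Phi),j(e))$, and take $c$ as in (\ref{same}). The chosen name then evaluates in $W[g][c]$ to a witness for $x$ in $b$, and this is a witness in $M$ too.
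\proofend(Lemma \ref{main}, Theorem \ref{embedding})

\section{The Anti-Coding Theorem}\label{sec.anticoding}

If $S\in\C(A)^V$ then $S=j_G(S)\in\C(A_G)^{V[G]}$. For the other direction we adapt the choice of a ground model filter from \cite[Section 3]{NZ}.

Suppose that $S\in V$ belongs to $\C(A_G)^{V[G]}$. By Appendix \ref{app.ramify} and covering, there are a sequence of formulas $\langle\Phi_\xi\mid\xi<\eta\rangle\in L$, some $e\in\ON^\omega\cap V$, and a name $\dot x\in V_\theta$, such that some $q\in G$ forces
$$\check S=\{\xi<\eta\mid\Phi_\xi(e\circ\dot x)\}.$$
Apply Lemma \ref{main} to $e$ and any formula. Choose $X\in V$ in the resulting club so that $\dot x\in X$ and $G\cap X$ is $X$-generic. Strengthening $q$, we may assume that it forces $\dot G\cap X$ to be $X$-generic.

If $p\in P\cap X$ is compatible with $q$ and $D\in X$ is dense, then $p$ has an extension in $D\cap X$ which is compatible with $q$. Indeed, any generic filter containing $p$ and $q$ contains one. So in $V$ we can build an $X$-generic filter $h$ all of whose elements are compatible with $q$. Let $y=\dot x[h]$.

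\begin{claim}\label{defines}
In $V$, $S=\{\xi<\eta\mid\Phi_\xi(e\circ y)\}$.
\end{claim}

\proof
Fix $\xi$ and let $B=B(\Phi_\xi,e)$. By Lemma \ref{main}(c) there is $p\in h$ such that for all $X$-generic $g$ containing $p$,
$$\dot x[g]\in B\iff y\in B.$$
Let $G'$ be generic over $V$ with $p,q\in G'$. By Theorem \ref{absolute} the displayed statement holds in $V[G']$, with $B_{G'}$ in place of $B$. Applying it to $g=G'\cap X$, we get that $y\in B$ iff $\dot x[G']\in B_{G'}$. By Claim \ref{transfer}, the latter holds iff $V[G']\models\Phi_\xi(e\circ\dot x[G'])$. Since $q\in G'$, this holds iff $\xi\in S$.
\proofend(Claim \ref{defines})

\vspace{0.1in}
Thus $S\in\C(A)^V$.
\proofend(Theorem \ref{anticoding})

\section{Club filters and weakly proper forcing}\label{sec.further}

Theorem \ref{clubs} needs one more black box, which was not used above. It is due to Woodin \cite{Woodin2}; see also \cite{GS,IT}.

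\begin{quotethm}\label{ultra}
Assume that there is a proper class of Woodin limits of Woodin cardinals. Let $\C^+$ be the model constructed from $\ON^\omega$ relative to the club filters on the sets $[\lambda^\omega]^\omega$. Then each of these filters is an ultrafilter on the sets in $\C^+$.
\end{quotethm}

The club filter on $[\lambda^\omega]^\omega$ projects to $\mu_\lambda$. So $\C[\mu]\subseteq\C^+$, and every subset of $[\lambda]^\omega$ in $\C[\mu]$ contains a club or is disjoint from one. We call this the {\em dichotomy}. It holds in $V$, in $V[G]$, in $M$, and in the models $W[g][c]$ of Section \ref{sec.embedding}, since they all satisfy the hypothesis of Theorem \ref{ultra}.

Take $A=\emptyset$ and a Woodin limit of Woodin cardinals $\delta$ with $P\in V_\delta$. Enlarge the language by a quantifier $\mathsf{aa}_\lambda$. The formula $\Phi(t)=\mathsf{aa}_\lambda u\,\Psi(t,u)$ says that the set
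$$S_\Psi(t)=\{\tau\in[\lambda]^\omega\mid\Psi(t,u)\mbox{ for some $u$ with range $\tau$}\}$$
contains a club. The enlarged language describes $\C[\mu]$ as the original one describes $\C(A)$. Three points in the earlier proofs need an addition.

{\em First}, $M$ and $W[g][c]$ still agree on all formulas, so that (\ref{truth}) holds. Suppose inductively that they agree on $\Psi$. They then compute the same set $S_\Psi(t)$. By the dichotomy in $W[g][c]$ there is $F\colon\lambda^{<\omega}\to\lambda$ in that model whose closure points in $[\lambda]^\omega$ lie all inside, or all outside, $S_\Psi(t)$. By the chain condition there is $F'\in W$ such that $F(a)\in F'(a)\subseteq\lambda$ and $|F'(a)|^W<\delta$ for all $a$. The values of $F'$ are countable in $U$, so the sets closed under $F'$ form a club of $U$. This club meets every club of $M$. By the dichotomy in $M$, the two models agree on $\Phi(t)$.

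{\em Second}, Lemma \ref{main} gains a clause:
\begin{itemize}
\item[(d)] If $\Phi$ is $\mathsf{aa}_\lambda u\,\Psi$, there is a club $D\subseteq[\lambda]^\omega$ such that for all $\tau\in D$ and all $x\in R_X$, we have $x\in B(\Phi,e)$ iff $\tau\in S_\Psi(e\circ x)$.
\end{itemize}
As before we verify this in $M$, for the images of the parameters under $j$. In $W$, choose for each nice $\bar P$-name $\dot x$ a $\bar P\times\col(\omega,<\!\delta)$-name for a function $F$ as in the previous paragraph, where $t=j(e)\circ\dot x$. As in the proof of (b), a single $F'\in W$ with values of size less than $\delta$ covers all these functions. So the set of $\tau$ which satisfy the equivalence in (d) for all $x\in R_X$ contains a club of $U$. This set belongs to $\C[\mu]^M$, and by the dichotomy it contains a club of $M$.

{\em Third}, Claim \ref{transfer} has a new case, $\Phi=\mathsf{aa}_\lambda u\,\Psi$. Let $B=B(\Phi,e)$ and $x\in(\R^n)^{V[G]}$. Choose $X$ with $x\in(R_X)_G$ as before, and take $D\in V$ from (d). For $\tau\in D$ let $B^\tau=\{x'\mid\tau\in S_\Psi(e\circ x')\}$. The proof of (\ref{bounded}) shows that $(B^\tau)^{V[G]}=(B^\tau)_G$. By (d) and Theorem \ref{absolute}, for every $\tau\in D$,
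$$x\in B_G\iff V[G]\models\tau\in S_\Psi(e\circ x).$$
Since $P$ is reasonable, $D$ is stationary in $V[G]$. By the dichotomy in $V[G]$, it follows that $x\in B_G$ iff $V[G]\models\Phi(e\circ x)$.

The rest of Sections \ref{sec.embedding} and \ref{sec.anticoding} is unchanged.
\proofend(Theorem \ref{clubs})

\vspace{0.1in}
We turn to weakly proper forcing. We use Woodin's theorem \cite[Theorem 10.63]{Woodin} in the following form.

\begin{quotethm}\label{noclass}
Let $\delta$ be a limit of Woodin cardinals. Let $\preceq$ be a prewellordering of a set of reals such that every set of reals in $L(\preceq,\R)$ is $<\!\delta$-universally Baire. If $G$ is generic for a weakly proper $P\in V_\delta$, then every class of $\preceq_G$ contains a real of $V$.
\end{quotethm}

\begin{proposition}\label{weak}
Let $\delta$ and $A$ be as in Theorem \ref{embedding}, let $t\in\ON^\omega$, and let $G$ be generic for a weakly proper $P\in V_\delta$. Then there is an elementary embedding of $L(\R,A,t)$ into $L(\R^{V[G]},A_G,t)$ which is the identity on the ordinals and sends $A$ to $A_G$.
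\end{proposition}

\proof
These models are described by formulas whose quantifiers all have the form $\exists u\in\omega^\omega$. It is enough to prove Claim \ref{transfer} for such formulas. The existential case is (\ref{bounded}) with $b=\omega$.

For a disjunction, write $B=\bigcup_\xi B(\Phi_\xi,e)$. The inclusion $B^{V[G]}\subseteq B_G$ follows as before. Prewellorder $B$ by the least index of a true disjunct. This prewellordering $\preceq$ belongs to $\C(A)$, so by Corollary \ref{uB} we may apply Theorem \ref{noclass} to it. Thus each $x\in B_G$ is $\preceq_G$-equivalent to some $y\in V$. The class of $y$ is contained in one set $B(\Phi_\xi,e)$, and this inclusion persists to $V[G]$. By the induction hypothesis, $x\in B(\Phi_\xi,e)^{V[G]}$.
\proofend(Proposition \ref{weak})

\vspace{0.1in}
For the full Chang model, the step we cannot carry out with weakly proper forcing is the existential case of Claim \ref{transfer}. A new real need not be generic over a countable $X\in V$, and so Lemma \ref{main}(b) does not apply to it.

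\appendix
\section{Standard facts}

\subsection{Translation into formulas}\label{app.ramify}

Let $\C_0=\emptyset$, and take unions at limits. Let $\C_{\alpha+1}$ consist of the subsets of $\C_\alpha$ definable with parameters over $(\C_\alpha,\in,A\cap\C_\alpha)$, together with the elements of $\alpha^\omega$ if $\alpha$ is a limit ordinal. The union of this hierarchy is $\C(A)$.

A {\em term of rank $\alpha$} is either a variable ranging over $\alpha^\omega$, for limit $\alpha$, or an expression $\{z\in\C_\alpha\mid\phi(z,\tau_1,\dots,\tau_m)\}$, where $\phi$ is first order and the $\tau_i$ have smaller rank. The terms belong to $L$, and each has finitely many variables. The elements of $\C_\alpha$ are exactly the values of the terms of rank less than $\alpha$. In particular each is definable from $A$ and one countable sequence of ordinals.

Translate $\tau\in\tau'$, $\tau=\tau'$ and $\C_\alpha\models\phi(\tau_1,\dots,\tau_m)$ into formulas by the usual simultaneous recursion of ramified forcing. A quantifier over $\C_\alpha$ becomes a disjunction over terms, with the variables of each term existentially quantified. The statement $\tau\in A$ becomes $\exists u\in\omega^\omega\,(u\in\dot A\wedge u=\tau)$. The recursion takes place in $L$, so the translation is the same in all models with the same ordinals. For $\C[\mu]$, the assertion that a term denotes a member of $\mu_\lambda$ is translated using $\mathsf{aa}_\lambda$. For $L(\R,A,t)$, one uses only real variables and one free variable for $t$.

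\subsection{Universally Baire sets}\label{app.uB}

The following argument is from \cite{FMW}. Suppose that $B$ and $\dot B$ satisfy Lemma \ref{main}(a) on the club of closure points of a function $F$. Let $T$ be the tree of attempts to build a tuple $x$ together with
\begin{itemize}
\item a countable $X\prec V_\theta$ closed under $F$, and an $X$-generic $g$;
\item a name $\dot x\in X$ with $\dot x[g]=x$, and a condition in $g$ forcing $\dot x\in\dot B$.
\end{itemize}
Define $T'$ in the same way with $\dot x\notin\dot B$. Every tuple of reals in $V$ or in a $P$-generic extension lies in $p[T]\cup p[T']$. By (a), in $V$ the projections are $B$ and its complement. By absoluteness of wellfoundedness they remain disjoint in the extension.

\subsection{Recovering the collapse}\label{app.solovay}

We verify (\ref{same}) by the usual argument for Solovay models; compare \cite[Section 3.1]{Larson}. Force over $U$ with the filters $c_0\in U$ which are $\col(\omega,<\!\beta)$-generic over $W[g]$ for some $\beta<\delta$, ordered by extension. Let $c$ be the union of the generic set. By the $\delta$-chain condition, $c$ is $\col(\omega,<\!\delta)$-generic over $W[g]$. For the same reason, every countable sequence of ordinals in $W[g][c]$ belongs to some $W[g][c_0]\subseteq U$.

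Conversely, fix $t\in\ON^\omega\cap U$ and a condition $c_0$. The filters $g$ and $c_0$ are countable subsets of $W$. So the triple $(g,c_0,t)$ is coded over $W$ by an element of $\ON^\omega$. By fullness it belongs to a small generic extension $W[h]\subseteq U$, which is then a small generic extension of $W[g][c_0]$. A longer initial segment of the collapse absorbs this extension, and the required generic exists in $U$ because all $V_\gamma^{W[h]}$, $\gamma<\delta$, are countable. So $c_0$ extends to a condition $c_1$ with $t\in W[g][c_1]$. By density, $t\in W[g][c]$.

\begin{thebibliography}{99}

\bibitem{Chang} C.~C. Chang, Sets constructible using $L_{\kappa\kappa}$, in {\em Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, AMS, 1971.

\bibitem{FMW} Q. Feng, M. Magidor and W.~H. Woodin, Universally Baire sets of reals, in {\em Set Theory of the Continuum}, Springer, 1992.

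\bibitem{FM} M. Foreman and M. Magidor, Large cardinals and definable counterexamples to the continuum hypothesis, {\em Ann. Pure Appl. Logic} 76 (1995).

\bibitem{GS} T. Gappo and G. Sargsyan, Determinacy in the Chang model, arXiv:2302.06487.

\bibitem{IT} D. Ikegami and N. Trang, On supercompactness of $\omega_1$, in {\em Advances in Mathematical Logic}, Springer, 2021.

\bibitem{Larson} P.~B. Larson, {\em The Stationary Tower}, University Lecture Series 32, AMS, 2004.

\bibitem{MaSt} D.~A. Martin and J.~R. Steel, Iteration trees, {\em J. Amer. Math. Soc.} 7 (1994).

\bibitem{Mitchell} W.~J. Mitchell, The sharp for the Chang model is small, arXiv:1705.00208.

\bibitem{MS} S. M\"uller and G. Sargsyan, Towards a generic absoluteness theorem for Chang models, arXiv:2304.07623.

\bibitem{Neeman} I. Neeman, Determinacy in $L(\R)$, in {\em Handbook of Set Theory}, Springer, 2010.

\bibitem{NZ} I. Neeman and J. Zapletal, Proper forcing and $L(\R)$, {\em J. Symbolic Logic} 66 (2001); arXiv:math/0003027.

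\bibitem{NZ2} I. Neeman and J. Zapletal, Proper forcings and absoluteness in $L(\R)$, {\em Comment. Math. Univ. Carolin.} 39 (1998), 281--301.

\bibitem{Schindler} R. Schindler, Proper forcing and remarkable cardinals II, {\em J. Symbolic Logic} 66 (2001).

\bibitem{Steel} J.~R. Steel, The derived model theorem, in {\em Logic Colloquium 2006}, Cambridge University Press, 2009.

\bibitem{Steel2} J.~R. Steel, A stationary-tower-free proof of the derived model theorem, in {\em Advances in Logic}, Contemp. Math. 425, AMS, 2007.

\bibitem{Woodin} W.~H. Woodin, {\em The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, second edition, de Gruyter, 2010.

\bibitem{Woodin2} W.~H. Woodin, Determinacy and generic absoluteness, as cited in \cite{GS}.

\end{thebibliography}

\end{document}
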